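\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{mtheo}{Theorem}
\newtheorem*{mcoro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\St}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}

\title{The $p$-rank and rational conjugacy\\ of $p$-groups of units\\ in integral group rings\footnotetext{\emph{2020 Mathematics Subject Classification.} 16U60, 16S34, 20C05, 20J06.\\ \emph{Key words and phrases.} Integral group ring, Subgroup Isomorphism Problem, $p$-rank, Sylow theorem, Massey power.}}
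\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Abstract.} We study finite groups of units in $\Z G$ by restricting cohomology classes of the finite group $G$ to them. We prove that the group of normalized units of $\Z G$ has the same $p$-rank as $G$ whenever $p^2$ divides the order of no composition factor of $G$. In particular, for solvable $G$ the Subgroup Isomorphism Problem has a positive answer for elementary abelian groups of every rank. As a second application we show that finite $p$-groups of normalized units are rationally conjugate to subgroups of $G$ for a class of groups which contains all groups with Sylow subgroup $C_p\times C_p$, $p$ odd.
\end{abstract}

Fix a finite group $G$ and write $\V(\Z G)$ for the group of units of augmentation one in $\Z G$. Two elements or subgroups of $\V(\Z G)$ are called rationally conjugate if they are conjugate by a unit of $\mathbb{Q}G$. Zassenhaus conjectured that every finite subgroup of $\V(\Z G)$ is rationally conjugate to a subgroup of $G$. A.~Weiss proved this for nilpotent groups \cite{Wei91}. It fails for solvable groups, even for cyclic subgroups \cite{EM18}, and a finite subgroup need not even be isomorphic to a subgroup of $G$ \cite{Her01}. This leads to a problem of W.~Kimmerle (see \cite[\S 2]{MdR19}):\\

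\noindent\textbf{The Subgroup Isomorphism Problem (SIP):} For which finite groups $U$ does an embedding of $U$ in $\V(\Z G)$ force an embedding of $U$ in $G$?\\

The survey \cite{MdR19} records positive answers for cyclic $p$-groups \cite{CL65}, for $C_p\times C_p$ \cite{Kim07,Her08b} and for $C_4\times C_2$ \cite{Mar17}. If $G$ is solvable, the answer is positive for all cyclic groups by a theorem of M.~Hertweck \cite{Her08a}, and for all $p$-groups under additional hypotheses on $G$, for example if the Sylow subgroups are abelian \cite{DJ96}. The $p$-rank of a group is the largest rank of a finite elementary abelian $p$-subgroup. So for elementary abelian groups (SIP) reads:\\

\noindent\textbf{The Rank Question:} Do $\V(\Z G)$ and $G$ have the same $p$-rank?\\

The results on $C_p\times C_p$ answer this when $G$ has $p$-rank one. We know of no earlier result which covers all solvable groups. Our main theorem puts no restriction on the rank or on the structure of the Sylow subgroups of $G$.

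\begin{mtheo}\label{thm1}
Let $p$ be a prime such that $p^2$ divides the order of no composition factor of $G$. Then $\V(\Z G)$ and $G$ have the same $p$-rank.

For odd $p$ it is enough that every chief factor $X$ of $G$ satisfies one of the following.
\begin{itemize}
\item[a)] $X$ is a direct product of simple groups $T$ such that a Sylow $p$-subgroup $Q$ of $T$ is elementary abelian and $N_T(Q)/C_T(Q)$ acts freely on $Q\setminus\{1\}$.
\item[b)] $X$ is non-abelian and $G/C_G(X)$ has abelian Sylow $p$-subgroups.
\end{itemize}
\end{mtheo}

Condition a) holds if $|Q|\le p$, and also if $T\cong\PSL(2,p^n)$.

\begin{mcoro}
If $G$ is $p$-solvable, then every elementary abelian $p$-subgroup of $\V(\Z G)$ is isomorphic to a subgroup of $G$. If $G$ is solvable, this holds for all primes $p$.
\end{mcoro}

The same method gives rational conjugacy in non-solvable groups. A.~B\"achle and L.~Margolis \cite{BM17} introduced the lattice method, which examines the action of a torsion unit on $p$-adic lattices and on their reductions. With it, F.~Eisele and L.~Margolis \cite{EM22} showed that units of order $p$ are rationally conjugate to group elements if a Sylow $p$-subgroup of $G$ has order $p$. For non-cyclic $p$-subgroups, work on non-solvable groups has concentrated on $\PSL(2,q)$, see \cite{HHK09,BM15,Mar16}. We prove:

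\begin{mtheo}\label{thm2}
Let $p$ be odd and let $G$ have an elementary abelian Sylow $p$-subgroup $P$. Assume that no element of $N_G(P)/C_G(P)$ of order greater than $p$ fixes a non-trivial element of $P$. Then every finite $p$-subgroup of $\V(\Z G)$ is rationally conjugate to a subgroup of $G$.
\end{mtheo}

The hypothesis holds for every $G$ with $P\cong C_p\times C_p$, since a $p'$-element of $\mathrm{GL}(2,p)$ with eigenvalue $1$ has order dividing $p-1$.

We do not settle the Rank Question for arbitrary finite groups. Remark~\ref{limit} explains where the method stops.

\section{From torsion units to points of cohomology varieties}

For $u=\sum a_gg\in\Z G$ and $x\in G$ let $\varepsilon_x(u)=\sum_{g\in x^G}a_g$ be the partial augmentation at $x$. If $u\in\V(\Z G)$ has order $p$, then $\varepsilon_x(u)=0$ unless $x$ has order $p$, by the Berman--Higman Theorem \cite[Proposition 1.4]{Seh93} and \cite[Proposition 2.2]{Her07}. Rational conjugacy is detected as follows.

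\begin{lemma}[{\cite[Lemma 37.6]{Seh93}}]\label{crit}
Let $U\le\V(\Z G)$ be finite and let $\iota\colon U\to G$ be an injective homomorphism such that $u$ and $\iota(u)$ have the same partial augmentations for all $u\in U$. Then $U$ is rationally conjugate to $\iota(U)$.
\end{lemma}

We regard an $m$-cochain of $G$ as a multilinear map on $(\Z G)^m$. The formulas for the coboundary and the cup product then involve only the multiplication and the augmentation of $\Z G$. Hence cochains can be pulled back along any ring homomorphism between group rings which preserves the augmentation. In particular, each finite subgroup $U$ of $\V(\Z G)$ has a restriction map $\res_U$ from the cohomology of $G$ to that of $U$. It respects products and Bockstein homomorphisms, and it is compatible with subgroups of $U$ and with quotients of $G$. We cannot assume that it respects Steenrod operations.\\

\noindent\textbf{Notation:} We write $H^*(G)=H^*(G,\Fp)$, and $H^\bullet(G)$ for its even part if $p$ is odd and for the whole ring if $p=2$. The Bockstein is $\beta$ and the reduced powers are $\St^m$.

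Let $E$ be elementary abelian with coordinate functions $s_1,\dots,s_r\in H^1(E)$. Put $y_i=\beta s_i$ if $p$ is odd and $y_i=s_i$ if $p=2$. We view $R_E=\Fp[y_1,\dots,y_r]$ as the ring of polynomial functions on $E$, with $\deg y_i=1$. Then $H^*(E)=R_E\otimes\Lambda(s_1,\dots,s_r)$ for odd $p$, and $H^*(E)=R_E$ for $p=2$. The projection onto $R_E$ is called the polynomial part.

A \emph{point} of $G$ over a field $F$ of characteristic $p$ is an element $f\in A\otimes F$, where $A\le G$ is an elementary abelian $p$-subgroup. We identify $f$ with its image in $A'\otimes F$ whenever $A\le A'$. The \emph{rank} of $f$ is the dimension of the $\Fp$-span of its coordinates, which is the rank of the smallest possible $A$. Elements $g\in G$ with $g^p=1$ are points over $\Fp$. For $\zeta\in H^\bullet(G)$ let $\zeta(f)$ be the value at $f$ of the polynomial part of $\res_A\zeta$. We say that $f$ \emph{represents} the homomorphism $\zeta\mapsto\zeta(f)$.

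\begin{lemma}[Quillen \cite{Qui71}, see {\cite[\S 5.6]{Ben91}}]\label{quillen}
Let $F$ be algebraically closed of characteristic $p$. Every ring homomorphism $H^\bullet(G)\to F$ is represented by a point, and this point is unique up to conjugation in $G$.
\end{lemma}

Now let $E\le\V(\Z G)$ be an elementary abelian $p$-group of rank $r$. Put $R=R_E$ and let $K$ be its field of fractions, with algebraic closure $\bar K$. The polynomial part of $\res_E$ is a homomorphism
\[\theta_E\colon H^\bullet(G)\longrightarrow R\subseteq\bar K .\]
Let $\crk E$ be the rank of a point $f$ representing $\theta_E$. Clearly $\crk E$ is at most the $p$-rank of $G$. The coordinates of $f$ are integral over $R$, because $H^\bullet(A)$ is a finite module over $H^\bullet(G)$ by the Evens--Venkov theorem. For $r\ge1$ we call $c\in\bar K$ \emph{homogeneous of degree $m$} if $c/y_1^m$ is algebraic over $K_0=\Fp(y_2/y_1,\dots,y_r/y_1)$.

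The idea of the method is to treat $f$ as a many-valued algebraic map from $E$ to $A$. If $E$ is a subgroup of $G$, this map is linear and injective. In general we keep two traces of this. First, $f$ takes non-trivial elements of $E$ to non-trivial elements of $A$ (Proposition~\ref{prime}). Second, $f$ satisfies two equations, one from the Bockstein and one from Massey powers (Proposition~\ref{equations}).

The proof of the first fact separates the summands of a lattice by their cohomological support, in the spirit of \cite{Car84}.

\begin{prop}\label{prime}
Let $u\in\V(\Z G)$ have order $p$. Then there is an element $g_u\in G$ of order $p$ which has the same partial augmentations as $u$, such that
\[\theta_E(\zeta)(u)=\zeta(g_u)\]
for all $\zeta\in H^\bullet(G)$ and all elementary abelian $p$-groups $E\le\V(\Z G)$ containing $u$.
\end{prop}

\begin{proof}
We may assume that $E=\langle u\rangle$. Let $\Gamma=E\times G$ act on $M=\Z_pG$ by $(v,x)\cdot m=vmx^{-1}$. Then $M$ is free over $G$, and its character is $\chi_M(v,x)=|C_G(x)|\,\varepsilon_x(v)$. Let $\hat G\in M$ be the sum of the elements of $G$. We inflate classes of $E$ and of $G$ to $\Gamma$ without changing notation. For $\zeta\in H^*(G,\Z)$ we have
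\begin{equation}\label{shapiro}
\zeta\cdot\hat G=\res_E(\zeta)\cdot\hat G\quad\text{in }H^*(\Gamma,M).
\end{equation}
Indeed, in $H^*(G\times G,M)$ the two inflations of $\zeta$ have the same product with $\hat G$, since Shapiro's Lemma identifies this group with the cohomology of the diagonal subgroup. Pulling back along $\Z[E\times G]\to\Z[G\times G]$ gives \eqref{shapiro}.

Every homogeneous class in $H^\bullet(G)$ has a $p$-power which is the reduction of an integral class of even degree. So homomorphisms $H^\bullet(G)\to\Fp$ are determined by their values on such classes. Let $\zeta\in H^{2m}(G,\Z)$ with $m>0$, and write $\zeta(u)$ for $\theta_E(\zeta)(u)$. Let $y\in H^2(E,\Z)$ be the generator which takes the value $1$ at $u$.

Decompose $M$ into indecomposable $\Z_p\Gamma$-lattices and let $L$ be one of them. As $\End_{\Z_p}(L)$ is projective over $G$, we have
\[H^{2m}(\Gamma,\End_{\Z_p}(L))=H^{2m}(E,\End_G(L))=y^m\cdot\End_\Gamma(L).\]
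So $\zeta\cdot1_L=y^m\cdot\varphi$ for some $\varphi\in\End_\Gamma(L)$. The ring $\End_\Gamma(L)$ is local, so $\varphi-c$ is a non-unit for at most one residue class of integers $c$ modulo $p$. This class can be found in two ways.
\begin{itemize}
\item[(i)] Suppose that $g^p=1$ and that $L$ is not projective over $D_g=\langle(u,g)\rangle$. On $D_g$ we have $y^m\cdot(\varphi-\zeta(g))=0$, while $y^m\cdot1_L\ne0$ by Higman's criterion. So $\varphi-\zeta(g)$ is a non-unit.
\item[(ii)] Since $M^G=\Z_p\hat G$, exactly one summand $L_0$ has $L_0^G\neq0$. The class $y^m\cdot\hat G$ generates $H^{2m}(\Gamma,L_0)\cong H^{2m}(E,\Z_p)\ne0$. By \eqref{shapiro} it is annihilated by $\varphi-\zeta(u)$. So $\varphi-\zeta(u)$ is a non-unit if $L=L_0$.
\end{itemize}
By (i) and Lemma~\ref{quillen}, for each $L$ there is at most one conjugacy class of elements $g$ with $g^p=1$ such that $L$ is not projective over $D_g$. Call it the class of $L$, if it exists.

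Let $x\in G$ have $p$-part $g$. If $g^p\ne1$, the subgroup of order $p$ of the cyclic group $\langle(u,g)\rangle$ lies in $G$, so $L$ is projective over $\langle(u,g)\rangle$. Characters of projective lattices vanish on $p$-singular elements. Hence $\chi_L(u,x)=0$ unless $g$ lies in the class of $L$. On the other hand, $|G|^{-1}\sum_{x\in G}\chi_L(u,x)$ is the trace of $u$ on $L^G$. This is $1$ for $L=L_0$ and $0$ otherwise. So the class of $L_0$ exists, and we choose $g_u$ in it.

Now sum over all summands $L$. For a $p$-element $g$, the sum of the $\varepsilon_x(u)$ over the classes $x^G$ with $p$-part conjugate to $g$ is $1$ if $g$ is conjugate to $g_u$, and $0$ otherwise. Only elements of order $p$ contribute to these sums. Thus $g_u$ has order $p$ and the same partial augmentations as $u$. Finally $\zeta(u)=\zeta(g_u)$ by (i) and (ii) for $L_0$.
\end{proof}

In particular, if $N$ is normal in $G$ and $u$ maps to $1$ in $\Z(G/N)$, then $g_u\in N$.

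Let $p$ be odd and let $\tau$ be a cohomology class of degree $2m+1$ of a differential graded algebra. A \emph{defining system} for $\tau$ is a sequence of cochains $a_1,\dots,a_{p-1}$, with $a_k$ of degree $2mk+1$, such that $a_1$ represents $\tau$ and
\[\delta a_k=-\sum_{i=1}^{k-1}a_ia_{k-i}.\]
Its \emph{value} is the class of $\sum_{i=1}^{p-1}a_ia_{p-i}$. Homomorphisms of differential graded algebras preserve defining systems and their values. By a theorem of D.~Kraines \cite[Theorem 14]{Kra66}, every class $\tau\in H^{2m+1}(Y,\Fp)$ of a space $Y$ has a defining system with value $\kappa\,\beta\St^m\tau$, where $\kappa$ is a sign independent of $Y$ and $\tau$. Passing from singular to simplicial cochains of a classifying space gives the same statement for the cochains of a finite group. We need the following computation with matrix coefficients.

\begin{lemma}\label{massey}
Let $p$ be odd, let $Z$ be cyclic of order $p$, let $0\ne s\in H^1(Z)$ and $y=\beta s$. Let $F$ be a field of characteristic $p$ and $B\in M_n(F)$. Then every defining system for $Bsy^m$ in $M_n(C^*(Z,F))$ has value $\kappa B^py^{mp+1}$.
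\end{lemma}

\begin{proof}
The grading of $FZ=F[x]/(x^p)$ induces a grading of $C^*(Z,F)$, which we call the weight. It is respected by products and by $\delta$. The minimal resolution shows that $H^{2j}$ has weight $pj$ and $H^{2j+1}$ has weight $pj+1$. Put $w=pm+1$. For $2\le k<p$ there is no cohomology of degree $2mk+2$ and weight $kw$. So $sy^m$ has a defining system $(b_k)$ in $C^*(Z,F)$ with $b_k$ of weight $kw$. Let $\omega$ be its value.

Let $(a_k)$ be a defining system for $Bsy^m$. Put $a=\sum a_k\epsilon^k$, where $\epsilon$ is a central variable of degree $-2m$. Modulo $\epsilon^{p+1}$, the element $\delta a+a^2$ is $\epsilon^p$ times a cocycle representing the value. For a cochain $c$ of degree $2mk$ put $\gamma=1+c\epsilon^k$ and replace $a$ by $\gamma a\gamma^{-1}-(\delta\gamma)\gamma^{-1}$. This conjugates $\delta a+a^2$ by $\gamma$. After discarding the terms divisible by $\epsilon^p$ we therefore have a new defining system with the same value. In it $a_1,\dots,a_{k-1}$ are unchanged and $a_k$ is replaced by $a_k-\delta c$.

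We use these changes to arrange, by induction on $k$, that $a_k-B^kb_k$ has only components of weight less than $kw$. If this holds for all smaller indices, the components of weight at least $kw$ form a cocycle. It is a coboundary for $k=1$ by assumption, and for $k\geq 2$ because $H^{2mk+1}$ has weight $pmk+1<kw$. So it can be removed.

Now $\sum a_ia_{p-i}$ and $B^p\sum b_ib_{p-i}$ differ by components of weight less than $pw$. Since $H^{2mp+2}$ has weight $pw$, the value is $B^p\omega$. The case $n=1$, $B=1$ and the theorem of Kraines show that $\omega=\kappa y^{mp+1}$.
\end{proof}

Let $N$ be a finite group with an elementary abelian Sylow $p$-subgroup $P$ and put $W=N_N(P)/C_N(P)$. This is a $p'$-group, and $H^*(N)=H^*(P)^W$ by \cite{Swa60}. Let $t_j$ be coordinate functions on $P$ and let $Y_j$ be the corresponding generators of $R_P$. An \emph{invariant form of degree $m$} is a $W$-invariant element $\tau=\sum_jh_jt_j$ with all $h_j\in R_P$ homogeneous of degree $m$. For odd $p$ it is a class in $H^{2m+1}(N)$, and
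\[\beta\tau=\sum_jh_jY_j,\qquad \beta\St^m\tau=\sum_jh_j^pY_j .\]

\begin{prop}\label{equations}
Let $N$ be a normal subgroup of $G$ with an elementary abelian Sylow $p$-subgroup $P$. Let $1\ne E\le\V(\Z G)$ be an elementary abelian $p$-group which maps to $1$ in $\Z(G/N)$. Then $\theta_E$ is represented by a point $f=(f_j)\in P\otimes\bar K$ with the following properties.
\begin{itemize}
\item[a)] The $f_j$ are homogeneous of degree $1$.
\item[b)] If $p=2$ and $N=P$, then the $f_j$ are linear forms in $R$.
\item[c)] If $p$ is odd, then for each invariant form $\tau=\sum h_jt_j$ of degree $m$ there are $c_1,\dots,c_r\in\bar K$, integral over $R$ and homogeneous of degree $m$, such that
\begin{equation}\label{main}
\sum_jh_j(f)f_j=\sum_iy_ic_i,\qquad\quad\sum_jh_j(f)^pf_j=\sum_iy_ic_i^p .
\end{equation}
If $N=G$, then $c_1,\dots,c_r\in R$.
\end{itemize}
\end{prop}

\begin{proof}
Put $n=[G:N]$. A transversal is a basis of $\Z G$ as a right $\Z N$-module, so left multiplication gives a ring homomorphism $\rho\colon\Z G\to M_n(\Z N)$. For $u\in E$, applying the augmentation to the entries of $\rho(u)$ gives the identity matrix. Therefore the formula
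\[(\rho^*c)(u_1,\dots,u_m)_{k_0k_m}=\sum_{k_1,\dots,k_{m-1}}c\bigl(\rho(u_1)_{k_0k_1},\dots,\rho(u_m)_{k_{m-1}k_m}\bigr)\]
defines a homomorphism of differential graded algebras $C^*(N,\Fp)\to M_n(C^*(E,\Fp))$. It is defined over $\Z$, so it commutes with $\beta$. For $\zeta\in H^\bullet(N)$ let $\Theta(\zeta)\in M_n(R)$ be the polynomial part of $\rho^*\zeta$. These matrices commute with each other.

In cohomology, $\rho^*$ is induction to $\Ext^*_G(\Fp[G/N],\Fp[G/N])$ followed by restriction to $E$. Let $\zeta\in H^\bullet(G)$ and let $\eta\colon\Fp[G/N]\to\Fp$ be the augmentation. By Shapiro's Lemma, the class induced from $\res_N\zeta$, followed by $\eta$, is $\zeta\circ\eta$. Hence
\[(1,\dots,1)\,\Theta(\res_N\zeta)=\theta_E(\zeta)\,(1,\dots,1).\]
So the matrices $\Theta(\res_N\zeta)$ have a non-zero joint eigenspace, in the space of row vectors over $\bar K$, with eigenvalues $\theta_E(\zeta)$. Inside it choose a joint eigenspace $V\neq0$ for all of $\Theta(H^\bullet(N))$. By Lemma~\ref{quillen}, the eigenvalues on $V$ are given by a point $f\in P\otimes\bar K$ of $N$. As a point of $G$ it represents $\theta_E$.

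An eigenvalue of a matrix whose entries are homogeneous polynomials of degree $m$ is integral and homogeneous of degree $m$. Since $f_j$ is a root of the polynomial obtained by evaluating $\prod_{w\in W}(X-wY_j)$ at $f$, a) follows.

For b) write $\Theta(t_j)=\sum_iy_iB_i$ with $B_i\in M_n(\mathbb{F}_2)$. From $\beta t_j=t_j^2$ we get $\sum y_i^2B_i=(\sum y_iB_i)^2$. So the $B_i$ are commuting idempotents, and all eigenvalues of $\Theta(t_j)$ are linear forms.

For c) write
\[\rho^*\tau=\sum_iB_is_i+(\text{terms of exterior degree at least }3),\qquad B_i\in M_n(R).\]
The $B_i$ commute with each other because $\tau^2=0$, and they commute with $\Theta(H^\bullet(N))$ because even classes commute with $\tau$. Applying $\beta$ gives
\begin{equation}\label{mat1}
\Theta(\beta\tau)=\sum_iy_iB_i.
\end{equation}

Choose $\alpha_i\in\bar K$ with $\alpha_i^p=y_i$, and let $u_1,\dots,u_r$ be the basis of $E$ dual to the $s_i$. With $Z$ as in Lemma~\ref{massey}, define
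\[\alpha\colon\bar KZ=\bar K[x]/(x^p)\to\bar KE,\qquad x\mapsto\sum_i\alpha_i(u_i-1).\]
For a suitable choice of $s$ we have $\alpha^*s_i=\alpha_is$. Apply $\alpha^*$ to a defining system for $s_i$ with value $\kappa\beta s_i$. Lemma~\ref{massey} shows that $\alpha^*(\beta s_i)=\alpha_i^py$. It follows that
\[\alpha^*\rho^*\tau=\Bigl(\sum_i\alpha_iB_i\Bigr)sy^m,\qquad\alpha^*\rho^*(\beta\St^m\tau)=\Theta(\beta\St^m\tau)\,y^{mp+1},\]
where the matrices on the right are regarded as matrices over $\bar K$. Now apply $\alpha^*\rho^*$ to a defining system for $\tau$ with value $\kappa\beta\St^m\tau$. By Lemma~\ref{massey},
\begin{equation}\label{mat2}
\Theta(\beta\St^m\tau)=\Bigl(\sum_i\alpha_iB_i\Bigr)^p=\sum_iy_iB_i^p .
\end{equation}
The $B_i$ have a common eigenvector in $V$. Let $c_i$ be their eigenvalues on it. Then \eqref{mat1} and \eqref{mat2} give \eqref{main}. If $N=G$, then $n=1$ and $c_i=B_i\in R$.
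\end{proof}

We will also use two facts about invariants. For an invariant form $\tau=\sum h_jt_j$ and a point $f$ we write $\tau_f$ for the linear form $\sum h_j(f)Y_j$.

\begin{lemma}\label{tame}
Let a $p'$-group $W$ act on an elementary abelian $p$-group $P$. Let $F$ be a field of characteristic $p$ and let $f\in P\otimes F$.
\begin{itemize}
\item[a)] Let $I$ be the stabilizer of $f$ in $W$. The forms $\tau_f$ span the dual space of $C_P(I)\otimes F$.
\item[b)] Let $F_0\subseteq F$ be a subfield containing $h(f)$ for all $h\in R_P^W$. Then $F_0(f)/F_0$ is a Galois extension. Its group is a quotient of a subgroup $D\le W$, where the image of $w\in D$ sends $f$ to $w^{-1}f$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Choose $h\in R_P\otimes F$ which is $1$ at $f$ and $0$ at the other points of the orbit of $f$. Then $\tau=\sum_{w\in W}w(ht_j)$ is an $F$-linear combination of invariant forms, and $\tau_f=\sum_{w\in I}wY_j$. This restricts to $|I|\,Y_j$ on $C_P(I)\otimes F$.

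b) Let $S$ be the quotient of $R_P\otimes_{R_P^W}F_0$ by its nilradical. It is a finite product of fields, one of which is $F_0(f)$. Since $|W|$ is invertible, $S^W=F_0$. So $W$ permutes the factors transitively, and the stabilizer $D$ of the factor $F_0(f)$ has fixed field $F_0$.
\end{proof}

\section{Applications}

For $u\in E$ we denote by $\m_u$ the ideal of polynomials in $R=R_E$ vanishing at $u$.

\subsection{The $p$-rank. Proof of Theorem 1.}

Let $G$ be as in Theorem~\ref{thm1}. The first hypothesis implies condition a) for every chief factor. For $p=2$ it implies that every chief factor has odd order or is an elementary abelian $2$-group. We prove by induction on $|G|$ that
\begin{equation}\label{goal}
\rk E\le\crk E
\end{equation}
for every elementary abelian $p$-group $E\le\V(\Z G)$. This implies the theorem. We may assume that $E\ne1$.\\

\noindent\emph{Reduction to one chief factor.} Let $N$ be a minimal normal subgroup of $G$. Let $E_0$ be the kernel and $\bar E$ the image of $E\to\V(\Z(G/N))$. Let $f\in A\otimes\bar K$ represent $\theta_E$, with $\rk A=\crk E$. The image of $f$ in $AN/N\otimes\bar K$ represents $\theta_{\bar E}$ and has rank $\rk(AN/N)$. The hypotheses pass to $G/N$, so by induction
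\[\rk\bar E\le\rk(AN/N).\]
As $f$ is integral over $R$, the restriction map $R\to R_{E_0}$ extends to a homomorphism from $R[f]$ to an algebraically closed field. The image $f_0$ of $f$ represents $\theta_{E_0}$. All classes of positive degree inflated from $G/N$ vanish at $f_0$. By Lemma~\ref{quillen} the image of $f_0$ in $G/N$ is the zero point. So $f_0$ is a point of $A\cap N$, and
\[\crk E_0\le\rk(A\cap N).\]
It therefore suffices to prove \eqref{goal} for $E_0$. From now on we assume that $E$ maps to $1$ in $\Z(G/N)$. If $p\nmid|N|$, then $E=1$ by Proposition~\ref{prime}. So let $p$ divide $|N|$.

If $p=2$, then $N$ is elementary abelian. By Proposition~\ref{equations}~b), $\theta_E$ is represented by a linear map $E\to N$. It is injective by Proposition~\ref{prime}, so $\crk E=\rk E$. For the rest of the proof let $p$ be odd.\\

\noindent\emph{A counting argument.} Suppose that $\theta_E$ is represented by a point $f$ whose coordinates are homogeneous of degree $1$. Let $\{f_j:j\in J\}$ be a basis of the $\Fp$-span of the coordinates, so that $|J|=\crk E$. Put
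\[\Delta=\prod_{j\in J}(1-f_j^{p-1}).\]
Let $\mathcal B\subseteq\bar K$ be a ring which contains $R[f]$ and is generated over $R$ by finitely many homogeneous integral elements. It is a graded ring, finite over $R$.

Let $1\ne u\in E$ and let $\mathfrak n$ be a maximal ideal of $\mathcal B$ above $\m_u$. By Proposition~\ref{prime} and Lemma~\ref{quillen}, the reduction of $f$ modulo $\mathfrak n$ is conjugate to $g_u$. So it is a non-zero point over $\Fp$. Hence some $f_j$ with $j\in J$ reduces to an element of $\Fp^\times$, and $\Delta\in\mathfrak n$.

In both cases of the theorem we will find such a ring $\mathcal B$ and a degree-preserving $R$-linear map $\pi\colon\mathcal B\to R$ with
\begin{equation}\label{retract}
\pi(1)=1\qquad\text{and}\qquad\pi(\Delta)\in\m_u\ \text{ for all }1\ne u\in E.
\end{equation}
Then $\pi(\Delta)$ is a polynomial of degree at most $(p-1)\crk E$ with constant term $1$, and $\sum_{u\in E}\pi(\Delta)(u)=1$. But, as in the Chevalley--Warning Theorem, the values on $E$ of a polynomial of degree less than $(p-1)\rk E$ add up to $0$. This gives \eqref{goal}.\\

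\noindent\emph{The case that $N$ satisfies b).} Since $N\cap C_G(N)=1$, Proposition~\ref{prime} shows that $E$ embeds in $\V(\Z(G/C_G(N)))$. Passing to a quotient does not increase the rank of a point. So it suffices to find $\mathcal B$ and $\pi$ when $G$ has an abelian Sylow $p$-subgroup.

Let $P$ be the group of elements of order dividing $p$ in this Sylow subgroup, and let $W$ be the $p'$-group of automorphisms induced by the Sylow normalizer. By \cite{Swa60}, $H^\bullet(G)$ maps onto $R_P^W$. Thus $\theta_E$ is represented by a point $f\in P\otimes\bar K$ such that $h(f)\in R$ is homogeneous of degree $\deg h$ for all homogeneous $h\in R_P^W$. As in Proposition~\ref{equations}~a), the $f_j$ are homogeneous of degree $1$. By Lemma~\ref{tame}~b), $K(f)/K$ is a Galois extension of degree prime to $p$, and its group acts on $\mathcal B=R[f]$ preserving degrees. Let $\pi$ be the average over this group. It maps $\mathcal B$ into $R$, because $R$ is integrally closed. The element $\Delta$ lies in every maximal ideal above $\m_u$, and so do its conjugates. Hence \eqref{retract} holds.\\

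\noindent\emph{The case that $N$ satisfies a).} Write $N=T_1\times\dots\times T_l$, and accordingly $P=Q_1\times\dots\times Q_l$ and $W=W_1\times\dots\times W_l$. Choose the $t_j$ so that each of them is a coordinate function on one of the $Q_k$. Let $f$ be as in Proposition~\ref{equations}. Now the degree of $K(f)/K$ may be divisible by $p$, so we cannot average.

Let $1\ne g\in Q_k$. Its stabilizer in $W_k$ is trivial. By Lemma~\ref{tame}~a) there are $\rk Q_k$ invariant forms on $Q_k$ whose matrix of coefficients is invertible at $g$. Choose such forms for all $k$ and $g$. Let $\mathcal B$ be generated over $R[f]$ by the elements $c_i$ which Proposition~\ref{equations}~c) attaches to these finitely many forms. Subtracting the $p$-th power of the first equation in \eqref{main} from the second gives, for each of these forms and each $u\in E$,
\begin{equation}\label{artin}
\sum_jh_j(f)^p\,(f_j-f_j^p)=\sum_i(y_i-y_i^p)\,c_i^p\ \in\ \m_u\mathcal B.
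\end{equation}

Let $u\ne1$ and let $\mathcal L$ be a local factor of the finite ring $\mathcal B/\m_u\mathcal B$. As seen above, $f$ reduces in the residue field of $\mathcal L$ to an element $g\in P$, and $f_{j_0}$ is a unit of $\mathcal L$ for some $j_0\in J$. Let $t_{j_0}$ belong to $Q_k$. Then the component of $g$ in $Q_k$ is non-trivial. For the forms chosen for this component, \eqref{artin} is a homogeneous system of linear equations over $\mathcal L$ with invertible matrix. Its unknowns are the elements $f_j-f_j^p$ belonging to $Q_k$. So these elements vanish in $\mathcal L$. In particular $f_{j_0}^{p-1}=1$, and $\Delta=0$ in $\mathcal L$. We conclude that
\[\Delta\in\m_u\mathcal B\qquad\text{for all }1\ne u\in E.\]

By a theorem of M.~Hochster \cite{Hoc73}, a regular ring containing a field is a direct summand of each module-finite extension ring. So there is an $R$-linear map $\pi\colon\mathcal B\to R$ with $\pi(1)=1$. Replacing $\pi$ by its homogeneous component of degree zero, we may assume that it preserves degrees. Since $\pi(\m_u\mathcal B)\subseteq\m_u$, we obtain \eqref{retract}. This completes the proof.\hfill$\Box$

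\subsection{Rational conjugacy. Proof of Theorem 2.}

Put $W=N_G(P)/C_G(P)$ and let $E\le\V(\Z G)$ be a finite $p$-group. We first show that $E$ is elementary abelian, by an argument with central subgroups of the kind used in \cite{BH93}.

Let $z\in Z(E)$ have order $p$ and put $Z=\langle z\rangle$, with classes $s$ and $y=\beta s$. We may take $g_z\in P$. By Lemma~\ref{tame}~a) there is an invariant form $\tau$, say of degree $m$, with $(\beta\tau)(g_z)\ne0$. By Proposition~\ref{prime}, $\res_Z\beta\tau\ne0$. Hence $\xi=\res_E\tau$ restricts to a non-zero multiple of $sy^m$ on $Z$. Pull $\xi$ back along the multiplication $Z\times E\to E$, and let $y^m\otimes\xi_1$ be its K\"unneth component in $H^{2m}(Z)\otimes H^1(E)$. Restricting to $Z\times Z$ shows that $\xi_1(z)\ne0$. So $z$ does not lie in the Frattini subgroup of $E$. This normal subgroup thus meets $Z(E)$ trivially, and is therefore trivial.

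It remains to prove that $\theta_E$ is represented by a linear map $\iota\colon E\to P$. Then $\iota(u)$ is conjugate to $g_u$ for all $u\ne1$ by Proposition~\ref{prime} and Lemma~\ref{quillen}. So $\iota$ is injective, and Lemma~\ref{crit} applies. For $r=\rk E\le1$ there is nothing more to prove, so let $r\ge2$. The argument is related to the work of Adams and Wilkerson \cite{AW80}, but we have only the equations \eqref{main} in place of the Steenrod algebra.

Let $f$ be as in Proposition~\ref{equations} for $N=G$. By Lemma~\ref{tame}~b), $L=K(f)$ is a Galois extension of $K$ of degree prime to $p$. So the derivations $\partial_i=\partial/\partial y_i$ extend to $L$. Put
\[d_{ij}=(\partial_if_j)^{1/p}\in\bar K,\qquad d_i=(d_{ij})_j .\]
Let $I$ be the stabilizer of $f$ in $W$. The subspace $C_P(I)$ is defined over $\Fp$, so $C_P(I)\otimes\bar K$ contains $f$ and the $d_i$, and it is closed under taking $p$-th powers and $p$-th roots of coordinates. Applying $\partial_i$ to the second equation in \eqref{main} and taking $p$-th roots gives
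\[\tau_f(d_i)=c_i\in R\]
for every invariant form $\tau$. By Lemma~\ref{tame}~a), the $\tau_f$ span the dual of $C_P(I)\otimes L$. Hence $d_{ij}\in L$. Now substitute $c_i=\tau_f(d_i)$ in both equations of \eqref{main}, and take $p$-th roots in the second. The same spanning property yields
\begin{equation}\label{linear}
f_j=\sum_iy_id_{ij}=\sum_iy_id_{ij}^p .
\end{equation}

We claim that the $d_{ij}$ are integral over $R$. Suppose not. Then there are an irreducible polynomial $q\in R$ and an extension $v$ to $L$ of the $q$-adic valuation, with $v(q)=1$, such that $v(d_{ij})<0$ for some $i$ and $j$. Let $e$ be the ramification index of $v$. The ramification is tame, and $\partial_i$ maps the valuation ring of $v$ into the inverse different. Thus $v(\partial_if_j)\ge-1$, and
\[-1/p\le v(d_{ij})\le-1/e.\]
As $e$ is prime to $p$, this forces $e>p$. A generator of the inertia group of $v$ has order $e$. By Lemma~\ref{tame}~b) it acts on $f$ as an element $w\in W$ of order greater than $p$. So $(w-1)f$ reduces to zero modulo $v$. By hypothesis $w-1$ is invertible on $P$, and therefore $f$ reduces to zero modulo $v$. We have shown that
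\begin{equation}\label{base}
q\text{ divides }\theta_E(\zeta)\text{ for all }\zeta\in H^\bullet(G)\text{ of positive degree}.
\end{equation}
We derive a contradiction, first for $r=2$. By \eqref{linear},
\[f_j=y_1d_{1j}^p+y_2d_{2j}^p,\qquad f_j^p=y_1^pd_{1j}^p+y_2^pd_{2j}^p .\]
So $(y_1y_2^p-y_1^py_2)\,d_{ij}^p$ is integral over $R$. Hence $q$ divides $y_1y_2^p-y_1^py_2$ and is a linear form over $\Fp$. It vanishes at some $u\ne1$ in $E$. By \eqref{base} and Proposition~\ref{prime}, all classes of positive degree vanish at $g_u$. This contradicts $g_u\ne1$, so the claim holds for $r=2$.

Next we show that the claim implies linearity, for any $r$. The element $f_j/y_1$ is separable algebraic over $K_0$, and the derivation $y_1\partial_i$ preserves $K_0$. So $d_{ij}$ is algebraic over $K_0$. If $d_{ij}$ is also integral over $R$, then its minimal polynomial over $K=K_0(y_1)$ has coefficients in $K_0\cap R=\Fp$. Thus the $d_{ij}$ are algebraic over $\Fp$, and \eqref{linear} gives $d_{ij}^p=d_{ij}$. So $d_i\in P$, and $f=\sum y_id_i$ is linear. In particular the theorem holds for $r=2$.

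Finally let $r>2$ and let $E_2\le E$ have rank $2$. We know that $\theta_{E_2}$ is represented by an injective linear map. By Lemma~\ref{quillen}, the polynomials $\theta_E(\zeta)$ of positive degree have no common zero in $E_2\otimes\overline{\mathbb{F}}_p$ other than $0$. In particular one of them is non-zero, so a polynomial $q$ satisfying \eqref{base} is homogeneous. But then $q$ has a non-trivial zero in this plane. This contradiction proves the claim for all $r$, and with it the theorem.\hfill$\Box$

\begin{rem}\label{limit}
The reduction to one chief factor in the proof of Theorem~\ref{thm1} is valid for every finite group. What is missing in general is a replacement for \eqref{artin}. That equation is useful at an element $g$ of order $p$ only if some class of odd degree of $N$ has a Bockstein which does not vanish at $g$. By the first step in the proof of Theorem~\ref{thm2}, no such class exists if $g$ lies in both the centre and the Frattini subgroup of a Sylow $p$-subgroup of $N$. Simple composition factors with non-abelian Sylow $p$-subgroups therefore need a further idea.
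\end{rem}

\end{document}
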